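\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,enumerate}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\two}{\mathbf 2}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Rari}{\mathbf{Rari}}
\newcommand{\Lari}{\mathbf{Lari}}
\newcommand{\TF}{\mathbf{TF}}
\newcommand{\Equiv}{\mathbf{Equiv}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\coCart}{\mathbf{coCart}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\comma}{\mathbin{\downarrow}}
\newcommand{\isf}{{\mathrel{\rotatebox{270}{\scriptsize$\twoheadrightarrow$}}}}
\DeclareMathOperator{\colim}{colim}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
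\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Accessibility of the $\infty$-cosmos of lalis]{A direct proof that lalis form an accessible $\infty$-cosmos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Lack proved that accessible $\infty$-cosmoi are stable under the standard constructions, the central case being that of left adjoint left inverses. We give a shorter proof, which takes place in the given $\infty$-cosmos and makes no reduction to the case of quasicategories. We also show that filtered colimits in an $\infty$-cosmos are homotopy colimits precisely when they preserve equivalences, which answers a question from their paper.
\end{abstract}

\maketitle
\tableofcontents

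\section{Introduction}

The $\infty$-cosmoi of Riehl and Verity \cite{RV} are simplicially enriched categories with enough limits to support the formal theory of $\infty$-categories. Their axioms provide no colimits. Bourke, Lack and Vok\v{r}\'{i}nek \cite{BLV} showed that homotopy colimits nevertheless exist under an accessibility hypothesis, and so it matters which $\infty$-cosmoi are accessible.

Bourke and Lack \cite{BL} gave a definition of accessible $\infty$-cosmos and proved that it is inherited by the usual constructions. Among these, $\infty$-categories with limits and the various kinds of cartesian fibration are all obtained from the $\infty$-cosmos $\Rari(\ck)$. Its objects are the isofibrations of $\ck$ which are left adjoint left inverses, or \emph{lalis}, and it is embedded in the $\infty$-cosmos $\ck^\isf$ of all isofibrations. Their central result \cite[Theorem~5.7]{BL} is the following.

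\begin{theorem}[Bourke--Lack]\label{thm:intro}
For every accessible $\infty$-cosmos $\ck$, both the $\infty$-cosmos $\Rari(\ck)$ and the cosmological embedding $\Rari(\ck)\to\ck^\isf$ are accessible.
\end{theorem}

The difficulty is that morphisms of lalis preserve right adjoints only up to isomorphism. In a diagram of lalis, the right adjoints therefore do not form a diagram whose colimit one could take.

The proof in \cite{BL} goes by way of quasicategories. It shows that lalis are detected representably and that cosmological embeddings create homotopy limits, and deduces that presentable objects suffice to detect lalis. It then uses a characterization of lalis of quasicategories by lifting properties to exhibit them as an injectivity class in a category of marked simplicial maps. In addition, the axiom that sufficiently filtered colimits be homotopy colimits is verified by separate arguments for $\ck^\isf$ and for cosmological embeddings.

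Our proof needs none of these steps. It rests on two observations.
\begin{itemize}
\item The right adjoints in a diagram of lalis become strictly natural when they are replaced by spans $B_j\leftarrow U_j\to A_j$ whose first leg is an equivalence. Each $U_j$ is given by a single pullback (Proposition~\ref{prop:natural}), and one can then take the colimit of the spans.
\item The axiom on homotopy colimits says no more than that equivalences are closed under sufficiently filtered colimits (Proposition~\ref{prop:hocolim}). In this form it is visibly inherited by all the constructions.
\end{itemize}
The second observation also settles the problem posed in \cite[Remark~6.5]{BL}, where it was noted that a positive answer would shorten many of the proofs. We assume no result of \cite{BL}. What we import consists of general facts about $\infty$-cosmoi, model categories and accessible categories.

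Several ideas have precursors. For $\infty$-cosmoi which are $2$-categories, the second observation is due to Bourke and Lack \cite[Theorem~5.5]{BL2}; we know of no earlier proof in general. Ours is modelled on the familiar fact that an adjunction between functors preserving weak equivalences is already a derived adjunction, as in \cite{DHKS}. Representing a functor which is determined only up to isomorphism by a span is the idea behind Makkai's anafunctors \cite{Makkai}. Bourke \cite{Bourke}, also following Makkai, used the accessibility of surjective equivalences to obtain that of $2$-categories of pseudomorphisms. The products in our pullback are the usual first stage of a cobar resolution. Our universal arrows are an internal form of the universal elements of \cite[Section~5]{BL} and \cite[Lemma~F.3.1]{RV}. Finally, the routine uses of the Limit Theorem in Sections~\ref{sect:first} and~\ref{sect:apps} follow \cite{BL}.

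The paper is arranged as follows. Section~\ref{sect:prelim} lists the background that we use. Section~\ref{sect:acc} recalls the definition of accessibility and simplifies its last axiom, and Section~\ref{sect:first} derives the elementary stability properties. Theorem~\ref{thm:intro} is proved in Section~\ref{sect:lali}. Section~\ref{sect:TF} treats equivalences and trivial fibrations, and Section~\ref{sect:apps} recovers the applications in \cite{BL}.

\section{Preliminaries}\label{sect:prelim}

\subsection{$\infty$-cosmoi}

We use the term $\infty$-cosmos as in \cite[Definition~1.2.1]{RV}. In particular, the homs of an $\infty$-cosmos $\ck$ are quasicategories, and $\ck$ has small products, powers $A^X$ by simplicial sets, and pullbacks of isofibrations. Isofibrations, written $\twoheadrightarrow$, are stable under products and pullback, and are preserved by each $\ck(D,-)$. We write $\ck_0$ for the underlying category, $\ck_0^\two$ for its category of arrows, and $h\ck$ for the homotopy $2$-category. All $2$-cells and adjunctions are those of $h\ck$.

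An arrow $f$ is an \emph{equivalence} if every $\ck(D,f)$ is an equivalence of quasicategories. This is the same as being an equivalence in $h\ck$ \cite[Theorem~1.4.7]{RV}, and hence as every $\ck(f,D)$ being an equivalence. Each arrow factors as an equivalence followed by an isofibration \cite[1.2.19]{RV}. A \emph{trivial fibration} is an arrow which is both. We also recall from \cite[Section~1.1]{RV} that a natural transformation between functors of quasicategories is invertible if its components are.

Three further $\infty$-cosmoi come with $\ck$; see \cite[6.1.1, 1.2.22, 1.2.25]{RV}.
\begin{itemize}
\item $\ck^\isf$ consists of the isofibrations and commutative squares. Its powers and equivalences are componentwise. A square $(f,g)$ from $A\twoheadrightarrow B$ to $A'\twoheadrightarrow B'$ is an isofibration when $g\colon B\to B'$ and $A\to B\times_{B'}A'$ are.
\item $\ck_{/B}$ consists of the isofibrations $A\twoheadrightarrow B$ for a fixed $B$. Its isofibrations and equivalences are those of $\ck$, and its powers are the pullbacks $B\times_{B^X}A^X$.
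\item $\ck\co$ has the opposite hom-quasicategories, the same isofibrations and equivalences, and powers $A^{X\op}$.
\end{itemize}

A \emph{cosmological embedding} $\cl\to\ck$ is the inclusion of a replete sub-$\infty$-cosmos \cite[Section~6.3]{RV}. We need only the following of its properties. The inclusion is full on positive-dimensional arrows, preserves powers, and preserves and reflects isofibrations. Moreover, every equivalence of $\ck$ whose domain or codomain is in $\cl$ belongs to $\cl$. It follows that the inclusion reflects equivalences, and that $\cl_0\to\ck_0$ is a conservative isofibration of categories.

\subsection{Homotopy colimits}\label{sect:hocolim}

Since $\ck$ has powers, colimits in $\ck_0$ are automatically enriched colimits. Given a small category $\cj$, let $Q\to\Delta1$ be a cofibrant replacement of the terminal object of $[\cj\op,\SSet]$, for the projective Joyal model structure. The colimit of $S\colon\cj\to\ck$ is a \emph{homotopy colimit} if the induced map
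\begin{equation}\label{eq:hocolim}
\ck(\colim S,A)\longrightarrow[\cj\op,\SSet](Q,\ck(S-,A))
\end{equation}
is an equivalence for every $A$. The projective model structure is enriched \cite[Remark~A.3.3.4]{Lurie}. Thus $[\cj\op,\SSet](Q,-)$ sends diagrams of quasicategories to quasicategories, and pointwise equivalences between them to equivalences.

\subsection{Accessible categories}

Throughout, $\lambda$ is a regular cardinal. A category is \emph{$\lambda$-accessible} if it has $\lambda$-filtered colimits and a set of $\lambda$-presentable objects of which every object is a $\lambda$-filtered colimit. A functor between accessible categories is accessible if it preserves $\lambda$-filtered colimits for some $\lambda$, and so for all larger ones. We use the following standard facts.
\begin{itemize}
\item[(A1)] \emph{The Limit Theorem.} Accessible categories and accessible functors are closed under products, powers by small categories, inserters, equifiers, and pullbacks along isofibrations of categories. See \cite[Theorem~5.1.6]{MP}, together with \cite{JS} for the last case.
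\item[(A2)] \emph{Uniformization.} Given finitely many accessible functors, there are arbitrarily large $\lambda$ such that their domains and codomains are $\lambda$-accessible, and the functors preserve $\lambda$-filtered colimits and $\lambda$-presentable objects. See \cite[Section~2.4]{MP} or \cite[Theorem~2.19]{AR}.
\item[(A3)] A simplicially enriched category $\ck$ with powers is accessible in the enriched sense if and only if $\ck_0$ is accessible and each $(-)^X\colon\ck_0\to\ck_0$ is accessible \cite[Proposition~8.11]{BLV}.
\item[(A4)] In a $\lambda$-accessible category, a $\lambda$-filtered colimit of pullback squares is a pullback square. (Map into it from the $\lambda$-presentable objects, and use the same fact for sets.)
\end{itemize}

\section{Accessible $\infty$-cosmoi revisited}\label{sect:acc}

\begin{definition}[{\cite[Definition~3.1]{BL}}]\label{def:acc}
An $\infty$-cosmos $\ck$ is \emph{accessible} when
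\begin{enumerate}[(1)]
\item its underlying simplicially enriched category is accessible;
\item the category $\ck^\isf_0$ and its inclusion in $\ck_0^\two$ are accessible;
\item for some $\lambda$, it has $\lambda$-filtered colimits and these are homotopy colimits.
\end{enumerate}
A cosmological functor is called accessible when its underlying ordinary functor is.
\end{definition}

\begin{proposition}\label{prop:hocolim}
Let $\cj$ be a small connected category and $\ck$ an $\infty$-cosmos with $\cj$-colimits. These are all homotopy colimits if and only if $\colim\colon[\cj,\ck]\to\ck$ sends pointwise equivalences to equivalences.
\end{proposition}

\begin{proof}
For $A\in\ck$, let $RA\colon\cj\to\ck$ be the diagram $j\mapsto A^{Qj}$. The weak equivalences $Qj\to1$ induce a pointwise equivalence $r\colon\Delta A\to RA$. By the universal properties of colimits and powers, \eqref{eq:hocolim} is isomorphic to the map of quasicategories
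\[ r_*\colon[\cj,\ck](S,\Delta A)\longrightarrow[\cj,\ck](S,RA). \]
By Section~\ref{sect:hocolim}, $[\cj,\ck](-,RA)$ sends pointwise equivalences to equivalences. So if every $r_*$ is an equivalence and $f$ is a pointwise equivalence, then $\ck(\colim f,A)$ is an equivalence for all $A$. Hence $\colim f$ is an equivalence.

For the converse, let $c\colon RA\to\Delta A'$ be a colimit cocone. As $\cj$ is connected, $\colim\Delta A=A$ and $cr=\Delta e$, where $e=\colim r$. By hypothesis $e$ has an equivalence inverse $e'$. Put $t=\Delta e'\circ c\colon RA\to\Delta A$. Then $tr\cong1$, and so $rtr\cong r$. Since $r$ is a pointwise equivalence,
\[ r^*\colon[\cj,\ck](RA,RA)\longrightarrow[\cj,\ck](\Delta A,RA) \]
is an equivalence, and it follows that $rt\cong1$. Thus $t_*$ is an equivalence inverse to $r_*$ for every $S$.
\end{proof}

Filtered categories are connected. From now on we therefore replace Condition~(3) by the equivalent condition
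\begin{itemize}
\item[$(3')$] for some $\lambda$, the category $\ck_0$ has $\lambda$-filtered colimits, and the equivalences are closed under them in $\ck_0^\two$.
\end{itemize}

\begin{example}
Let $\cm$ be a combinatorial model category, enriched over the Joyal model structure, whose fibrant objects are cofibrant. The fibrant objects form an $\infty$-cosmos, with the fibrations and weak equivalences as its isofibrations and equivalences \cite[Proposition~E.1.1]{RV}. This $\infty$-cosmos is accessible. Indeed, the fibrant objects and the fibrations between them are small injectivity classes in $\cm_0$ and $\cm_0^\two$, so are accessible and accessibly embedded \cite[Theorem~4.8]{AR}. The power functors on $\cm_0$ are right adjoints, so are accessible. This gives (1) and (2), while $(3')$ holds because weak equivalences in $\cm$ are closed under sufficiently filtered colimits \cite[Proposition~7.3]{Dugger}. Quasicategories and complete Segal spaces are instances.
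\end{example}

\section{Elementary stability properties}\label{sect:first}

With $(3')$ in hand, one argument covers four constructions.

\begin{proposition}\label{prop:first}
Let $\ck$ be an accessible $\infty$-cosmos. Then an $\infty$-cosmos $\cl$ is accessible in each of the following cases:
\begin{enumerate}[(a)]
\item $\cl$ is $\ck^\isf$, $\ck_{/B}$ or $\ck\co$;
\item $\cl$ is cosmologically embedded in $\ck$, and both $\cl_0$ and $\cl_0\to\ck_0$ are accessible.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case $\cl_0$ is accessible, with an accessible and conservative forgetful functor $F$ to $\ck_0$, or to $\ck_0\times\ck_0$ when $\cl=\ck^\isf$. For the slice this follows from (A1), on pulling back the codomain functor $\ck^\isf_0\to\ck_0$ along $B\colon1\to\ck_0$. In the other cases it is immediate from the hypotheses. So $F$ preserves and reflects sufficiently filtered colimits.

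The composite of $F$ with a power functor of $\cl$ is built from powers and pullbacks in $\ck$, so is accessible by (A3) and (A4). The power functor is therefore accessible, which gives (1). Since $F$ preserves and reflects equivalences, $(3')$ is inherited from $\ck$.

When $\cl$ is not $\ck^\isf$, the category $\cl^\isf_0$ is the inverse image of $\ck^\isf_0$ under $F^\two\colon\cl_0^\two\to\ck_0^\two$. When $\cl=\ck^\isf$, it is the inverse image of $\ck^\isf_0\times\ck^\isf_0$ under the functor sending a square to the pair of arrows $B\to B'$ and $A\to B\times_{B'}A'$, and this functor is accessible by (A4). As $\ck^\isf_0\to\ck^\two_0$ is an accessible isofibration of categories, (2) follows from (A1).
\end{proof}

\section{Left adjoint left inverses}\label{sect:lali}

An arrow $p\colon A\to B$ of an $\infty$-cosmos $\ck$ is a \emph{lali} if it has a right adjoint $s$ with invertible counit. The unit $\eta$ then has $p\eta$ and $\eta s$ invertible. Let $q$ be a second lali, with right adjoint $t$. A square $(f,g)\colon p\to q$, so that $qf=gp$, is a \emph{morphism of lalis} if its mate $fs\Rightarrow tg$ is invertible. The isofibrations which are lalis, with these morphisms, determine a cosmological embedding $\Rari(\ck)\to\ck^\isf$ \cite[Proposition~6.3.10]{RV}.

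We shall check directly from the definition that $\Rari(\ck)_0$ is an accessible category. We begin by describing lalis in a way that does not mention units or counits.

\begin{definition}
Let $p\colon A\to B$ be an arrow of $\ck$. An arrow $a\colon C\to A$ is \emph{$p$-universal} if, for all $c\colon D\to C$ and $x\colon D\to A$, whiskering with $p$ is a bijection from $2$-cells $x\Rightarrow ac$ to $2$-cells $px\Rightarrow pac$. It is \emph{$p$-generic} if in addition $pa$ is an equivalence.
\end{definition}

Universal arrows are clearly closed under isomorphism and precomposition.

\begin{lemma}\label{lem:universal}
Let $p\colon A\to B$ be an arrow of an $\infty$-cosmos.
\begin{enumerate}[(i)]
\item If $u$ is $p$-generic and $w$ is an equivalence inverse of $pu$, then $p$ is a lali with right adjoint $uw$.
\item Let $p$ be a lali, with right adjoint $s$ and unit $\eta$. Then $a$ is $p$-universal if and only if $\eta a$ is invertible, if and only if $a\cong sb$ for some $b$. In particular $s$ is $p$-generic.
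\item Let $(f,g)\colon p\to q$ be a square between lalis, and let $u$ be $p$-generic. The square is a morphism of lalis if and only if $f$ sends $p$-universal arrows to $q$-universal ones, if and only if $fu$ is $q$-universal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\varepsilon\colon puw\cong1$. For all $x\colon D\to A$ and $y\colon D\to B$, whiskering with $p$ and composing with $\varepsilon y$ is a bijection from $2$-cells $x\Rightarrow uwy$ to $2$-cells $px\Rightarrow y$. So $\varepsilon$ is the counit of an adjunction.

(ii) Under the adjunction, whiskering a $2$-cell $x\Rightarrow ac$ with $p$ corresponds to composing it with $\eta ac$. The first equivalence now follows from the Yoneda lemma. The second holds because $\eta s$ is invertible.

(iii) Let $t$ and $\eta'$ be the right adjoint and unit for $q$. The mate is $\eta'fs\colon fs\Rightarrow tqfs=tgps$ followed by an isomorphism. By (ii) it is invertible just when $fs$ is $q$-universal. Now $s$ and $u$ are $p$-universal, and by (i) and (ii) every $p$-universal arrow factors up to isomorphism through each of them. The claim follows.
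\end{proof}

The next result is the key step. It involves no accessibility.

\begin{proposition}\label{prop:natural}
Let $(p_j\colon A_j\twoheadrightarrow B_j)_{j\in\cj}$ be a small diagram in $\Rari(\ck)_0$. There are a diagram $U\colon\cj\to\ck_0$ and a strictly natural family of arrows $u_j\colon U_j\to A_j$ in which each $u_j$ is $p_j$-generic.
\end{proposition}

\begin{proof}
For each object $j$ choose a right adjoint $s_j$ of $p_j$, and factor it as an equivalence $B_j\to P_j$ followed by an isofibration $m_j\colon P_j\twoheadrightarrow A_j$. By Lemma~\ref{lem:universal}(ii), $m_j$ is $p_j$-universal. Form the pullback
\[ \xymatrix@C3.5pc{
U_j \ar[r] \ar@{>>}[d]_{u_j} & {\prod_{\alpha\colon j\to k}P_k} \ar@{>>}[d]^{\prod m_k} \\
A_j \ar[r]_-{(A_\alpha)} & {\prod_{\alpha\colon j\to k}A_k}
} \]
where the products range over all arrows of $\cj$ with domain $j$. An arrow into $U_j$ is thus an arrow $x$ into $A_j$ together with a lift $y_\alpha$ of $A_\alpha x$ through $m_k$ for each $\alpha\colon j\to k$. For $\beta\colon j\to j'$, define $U_\beta$ by
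\[ (x,(y_\alpha)_\alpha)\longmapsto(A_\beta x,(y_{\alpha'\beta})_{\alpha'}). \]
This makes $U$ a functor and $u$ natural. Taking $\alpha=1_j$ shows that $u_j$ factors through $m_j$, so $u_j$ is $p_j$-universal.

To see that $p_ju_j$ is an equivalence, fix $D\in\ck$. Let $V_k\subseteq\ck(D,A_k)$ be the full sub-quasicategory on the $p_k$-universal arrows. By Lemma~\ref{lem:universal}(ii) the unit is invertible on $V_k$, so $p_k$ and $s_k$ induce inverse equivalences between $V_k$ and $\ck(D,B_k)$. The isofibration $\ck(D,m_k)$ lands in $V_k$, and by two-out-of-three it is a trivial fibration $\ck(D,P_k)\to V_k$.

Now $\ck(D,u_j)$ lands in $V_j$, and each $A_\alpha$ carries $V_j$ into $V_k$ by Lemma~\ref{lem:universal}(iii). Hence $\ck(D,U_j)\to V_j$ is a pullback of the trivial fibration $\prod_\alpha\ck(D,P_k)\to\prod_\alpha V_k$, and so is an equivalence. Its composite with the equivalence $V_j\to\ck(D,B_j)$ is $\ck(D,p_ju_j)$.
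\end{proof}

For the rest of this section $\ck$ is accessible. Call $\lambda$ \emph{good} if $\ck_0$ has $\lambda$-filtered colimits, these commute with pullbacks and with powers by each $\Delta^n$, and the isofibrations and the equivalences are closed under them. Every sufficiently large $\lambda$ is good, by (A3), (A4), (2) and $(3')$.

\begin{lemma}\label{lem:closed}
Let $\lambda$ be good, and let the composable pair $a\colon C\to A$, $p\colon A\to B$ be a $\lambda$-filtered colimit of composable pairs $(a_j,p_j)$. If each $a_j$ is $p_j$-universal, then $a$ is $p$-universal.
\end{lemma}

\begin{proof}
To say that $a$ is $p$-universal is to say that the identity $2$-cell exhibits $a$ as an absolute right lifting of $pa$ through $p$. By the description of absolute liftings in terms of comma objects \cite[Theorem~3.5.3]{RV}, this holds just when the map
\[ A\comma a=A^{\Delta^1}\times_AC\longrightarrow A\times_BB^{\Delta^1}\times_BC=p\comma pa \]
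induced by $p$ is an equivalence. This map is built functorially from powers by $\Delta^1$ and pullbacks. It is therefore the colimit of the corresponding maps for the $(a_j,p_j)$, which are equivalences.
\end{proof}

\begin{proposition}\label{prop:colimits}
If $\lambda$ is good, then $\Rari(\ck)_0$ has $\lambda$-filtered colimits, formed as in $\ck_0^\two$.
\end{proposition}

\begin{proof}
Let $(p_j)$ be a $\lambda$-filtered diagram in $\Rari(\ck)_0$, with colimit $(a_j,b_j)\colon p_j\to p$ in $\ck_0^\two$. Then $p$ is an isofibration. Take $(u_j)$ as in Proposition~\ref{prop:natural}, and put $u=\colim u_j$. This is $p$-universal by Lemma~\ref{lem:closed}, and $pu=\colim p_ju_j$ is an equivalence. So $u$ is $p$-generic and $p$ is a lali. Each $a_ju_j$ factors through $u$, so is $p$-universal. By Lemma~\ref{lem:universal}(iii), each $(a_j,b_j)$ is a morphism of lalis.

Let $q$ be a lali, and $(f,g)\colon p\to q$ a square whose composite with each $(a_j,b_j)$ is a morphism of lalis. Each $fa_ju_j$ is then $q$-universal. Applying Lemma~\ref{lem:closed} to the pairs $(fa_ju_j,q)$ shows that $fu$ is $q$-universal. Hence $(f,g)$ is a morphism of lalis.
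\end{proof}

Call an arrow of $\ck$ \emph{$\lambda$-small} if its domain and codomain are $\lambda$-presentable in $\ck_0$. Such an arrow is $\lambda$-presentable in $\ck_0^\two$, because pullbacks of sets commute with filtered colimits.

\begin{proposition}\label{prop:presentable}
If $\lambda$ is good, then each $\lambda$-small object $q\colon C\twoheadrightarrow D$ of $\Rari(\ck)_0$ is $\lambda$-presentable there.
\end{proposition}

\begin{proof}
Let $(a_j,b_j)\colon p_j\to p$ be a colimit as above. Since $q$ is $\lambda$-presentable in $\ck_0^\two$, only one thing needs proof. Given a square $(f,g)\colon q\to p_j$ whose composite with $p_j\to p$ is a morphism of lalis, we must find $\alpha\colon j\to k$ for which its composite with $p_j\to p_k$ is one too.

Let $t$ be right adjoint to $q$, put $x=ft\colon D\to A_j$, and consider the unit $\varphi=\eta_jx\colon x\Rightarrow s_jp_jx$. By Lemma~\ref{lem:universal}(iii), the domain and codomain of $a_j\varphi$ are $p$-universal. Whiskering with $p$ is fully faithful on such arrows, and $pa_j\varphi=b_jp_j\varphi$ is invertible. So $a_j\varphi$ is invertible.

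The functor $\ck(D,-)\colon\ck_0\to\SSet$ preserves $\lambda$-filtered colimits, since in degree $n$ it is $\ck_0(D,(-)^{\Delta^n})$. So does $h\ck(D,-)$, since taking homotopy categories is a left adjoint. Thus $A_\alpha\varphi$ is invertible for some $\alpha\colon j\to k$. Then $A_\alpha ft\cong A_\alpha s_jp_jx$ is $p_k$-universal, and Lemma~\ref{lem:universal}(iii) completes the proof.
\end{proof}

\begin{proposition}\label{prop:generate}
For arbitrarily large $\lambda$, each object of $\Rari(\ck)_0$ is the colimit in $\ck_0^\two$ of a $\lambda$-filtered diagram of $\lambda$-small objects in $\Rari(\ck)_0$.
\end{proposition}

\begin{proof}
Let $\cs$ be the category of isofibrations $p\colon A\twoheadrightarrow B$ equipped with
\begin{itemize}
\item an arrow $s\colon B\to A$;
\item $1$-simplices $\eta\colon1\to sp$, $\varepsilon\colon ps\to1$ and $\varepsilon'\colon1\to ps$;
\item four $2$-simplices, witnessing the two triangle equations and the equations $\varepsilon\varepsilon'=1$ and $\varepsilon'\varepsilon=1$.
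\end{itemize}
Its morphisms are the squares which preserve these data strictly. Such a square has $fs=tg$, so is a morphism of lalis by Lemma~\ref{lem:universal}. We obtain a forgetful functor $\cs\to\Rari(\ck)_0$. It is surjective on objects, since any commutative triangle in the homotopy category of a quasicategory is witnessed by a $2$-simplex with the given edges.

Each datum is an arrow $X\to Y^{\Delta^n}$ with $X,Y\in\{A,B\}$, and the conditions on faces are equations between natural composites of such arrows. So $\cs$ is obtained from $\ck^\isf_0$ by inserters and equifiers of accessible functors. By (A1) it is accessible, as are the functors $\cs\to\ck_0$ which pick out $A$ and $B$. Choose $\lambda$ for these two functors as in (A2). Given an object of $\Rari(\ck)_0$, lift it to $\cs$, write the lift as a $\lambda$-filtered colimit of $\lambda$-presentable objects, and forget the extra data.
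\end{proof}

Theorem~\ref{thm:intro} now follows.

\begin{theorem}\label{thm:lali}
For every accessible $\infty$-cosmos $\ck$, both the $\infty$-cosmos $\Rari(\ck)$ and the cosmological embedding $\Rari(\ck)\to\ck^\isf$ are accessible.
\end{theorem}

\begin{proof}
Choose a good $\lambda$ as in Proposition~\ref{prop:generate}. Up to isomorphism there is only a set of $\lambda$-small arrows. By Propositions~\ref{prop:colimits}, \ref{prop:presentable} and~\ref{prop:generate}, the category $\Rari(\ck)_0$ is $\lambda$-accessible and its inclusion in $\ck^\isf_0$ preserves $\lambda$-filtered colimits. Now $\ck^\isf$ is an accessible $\infty$-cosmos by Proposition~\ref{prop:first}(a), and so $\Rari(\ck)$ is one by Proposition~\ref{prop:first}(b).
\end{proof}

Right adjoint left inverses form the $\infty$-cosmos $\Lari(\ck)=\Rari(\ck\co)\co$. Passing to the dual changes no underlying category, so Proposition~\ref{prop:first}(a) gives:

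\begin{corollary}\label{cor:lari}
The same conclusions hold for $\Lari(\ck)\to\ck^\isf$.\qed
\end{corollary}

\section{Equivalences and trivial fibrations}\label{sect:TF}

Let $\Equiv(\ck)_0\subseteq\ck_0^\two$ be the full subcategory of equivalences. The trivial fibrations form a full, cosmologically embedded $\infty$-cosmos $\TF(\ck)\subseteq\ck^\isf$ \cite[Proposition~6.1.5]{RV}.

\begin{theorem}\label{thm:TF}
Let $\ck$ be an accessible $\infty$-cosmos. Then $\Equiv(\ck)_0$ and its inclusion in $\ck_0^\two$ are accessible. So are the $\infty$-cosmos $\TF(\ck)$ and its embedding in $\ck^\isf$.
\end{theorem}

\begin{proof}
In the proof of Proposition~\ref{prop:generate}, start from $\ck_0^\two$ instead of $\ck^\isf_0$, and add a $1$-simplex and two $2$-simplices witnessing that $\eta$ is invertible. The arrows which admit these data are exactly the equivalences. So for some good $\lambda$, each equivalence is a $\lambda$-filtered colimit of $\lambda$-small equivalences. Since $\Equiv(\ck)_0$ is full in $\ck_0^\two$ and closed under $\lambda$-filtered colimits, it is $\lambda$-accessible. By (A1), its intersection $\TF(\ck)_0$ with $\ck^\isf_0$ is accessible, as is the inclusion in $\ck^\isf_0$. Now apply Proposition~\ref{prop:first}.
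\end{proof}

This yields the answer to the question in \cite[Remark~6.5]{BL}.

\begin{corollary}
An $\infty$-cosmos satisfying Conditions~\textup{(1)} and~\textup{(2)} is accessible if and only if $\Equiv(\ck)_0$ is accessible and accessibly embedded in $\ck_0^\two$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:TF}. Conversely, the condition contains $(3')$, which implies (3) by Proposition~\ref{prop:hocolim}.
\end{proof}

\section{Applications}\label{sect:apps}

The examples which motivated \cite{BL} follow from one formal statement. Throughout, $\ck$ is an accessible $\infty$-cosmos.

\begin{proposition}\label{prop:apps}
Let $\cl\to\cm$ be a cosmological embedding with $\cm$ accessible. Suppose that $\cl_0$ is the inverse image of $\Rari(\ck)_0$, $\Lari(\ck)_0$ or $\TF(\ck)_0$ under an accessible functor $\cm_0\to\ck^\isf_0$, or is the intersection of a set of such inverse images. Then $\cl$ and its embedding are accessible.
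\end{proposition}

\begin{proof}
By Theorems~\ref{thm:lali} and~\ref{thm:TF} and Corollary~\ref{cor:lari}, the inclusion $\cl_0\to\cm_0$ is a pullback, along an accessible functor, of a product of accessible isofibrations of categories. Apply (A1) and Proposition~\ref{prop:first}(b).
\end{proof}

Each functor below is built from powers and pullbacks, and so is accessible by (A3) and (A4).

\subsection{Limits and discrete objects}

The $\infty$-cosmos of objects of $\ck$ with limits of shape $X$ is the inverse image of $\Rari(\ck)$ under $A\mapsto(A^{X^\triangleleft}\twoheadrightarrow A^X)$ \cite[Proposition~6.3.13]{RV}. Colimits are dual, and sets of shapes correspond to intersections. The discrete objects form the inverse image of $\TF(\ck)$ under $A\mapsto(A^{\mathbb I}\twoheadrightarrow A^{\Delta^1})$, where $\mathbb I$ is the nerve of the free isomorphism \cite[Proposition~6.1.6]{RV}. By Proposition~\ref{prop:apps}, all of these $\infty$-cosmoi and their embeddings in $\ck$ are accessible.

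\subsection{Fibrations}

The cartesian fibrations and the discrete cartesian fibrations form the inverse images of $\Rari(\ck)$ and $\TF(\ck)$ under
\[ (p\colon E\twoheadrightarrow B)\longmapsto(E^{\Delta^1}\twoheadrightarrow B\comma p), \]
by \cite[Propositions~6.3.14 and~6.3.15]{RV}. The cocartesian cases are dual. The versions with fixed base $B$ are cosmologically embedded in $\ck_{/B}$, and are obtained by precomposing with $(\ck_{/B})_0\to\ck^\isf_0$. So all of these $\infty$-cosmoi are accessible, as are their embeddings in $\ck^\isf$ or $\ck_{/B}$.

Finally, the two-sided fibrations from $A$ to $B$ form the $\infty$-cosmos
\[ \Cart(\coCart(\ck)_{/A})_{/A\times B\to A}, \]
and the modules from $A$ to $B$ are its discrete objects \cite[Sections~7.2 and~7.4]{RV}. Both are accessible, by repeated use of the cases above. Their forgetful functors to $\ck_0$ are composites of accessible functors, and $(\ck_{/A\times B})_0\to\ck_0$ reflects sufficiently filtered colimits. Hence their embeddings in $\ck_{/A\times B}$ are accessible too.

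\end{document}
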